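# A short proof that Push-1 is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Push-1, the block-pushing puzzle with no fixed walls, is PSPACE-complete. The reduction is from planar Nondeterministic Constraint Logic. One gadget with two pushable blocks performs the whole simulation, and any cheating makes some room unreachable forever. Three more small gadgets force the agent to visit every room at the end. The proof uses no gadget framework, no earlier result on block pushing, and no computer verification.

## 1. Introduction

A *Push-1* instance is a rectangular board in which each cell is empty or holds a movable block, together with a start cell and a goal cell. The agent may step to an orthogonally adjacent empty cell. It may also step into an adjacent cell holding a block if the next cell in that direction is empty, and the block then moves to that cell. The question is whether the agent can reach the goal.

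**Theorem.** *Push-1 is PSPACE-complete.*

**Previous work.** Demaine, Demaine and O'Rourke [3] proved NP-hardness in 2000. Ani et al. [1] proved PSPACE-completeness of the variant with fixed walls, introducing a framework of "checkable gadgets" for the purpose. The theorem itself was proved twice, independently, in August 2025. These are the only proofs I know of.

- The MIT Hardness Group [7] reduces from Nondeterministic Constraint Logic (NCL). The proof uses seven Push-1 constructions and a hierarchy of derived gadgets, partly imported from [1]. It develops a theory of checkable gizmos and a correspondence between gizmos and graph orientation problems.
- DeStefano and Liang [4] assemble a checkable self-closing door from smaller constructions, and verify these by computer. They rely on the framework of [1] and on the hardness of planar systems of doors [6].

**What is new.** The contribution is a simpler proof of the same theorem. It uses four gadgets, with 2, 3, 2 and 6 pushable blocks, and each is verified in a few lines. There are two simplifications.

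1. A single two-block *edge gadget* replaces the AND, OR and crossover gadgets of [7]. Vertices are just empty corridors.
2. Every harmful misuse of this gadget cuts off a room forever. So we need not force prescribed sequences of checking traversals, as the frameworks of [1, 7] do. It is enough to make the agent visit every room, and shortcuts between rooms already visited are harmless. One wiring diagram achieves this.

**Borrowed ideas.** Allowing irreversible misuse and detecting it afterwards goes back to Culberson [2] and to [1]. Our trapdoor and gate are versions of the no-return and weak opening gadgets of [1], and our seal plays the role of their weak closing crossover. As in [7], we reduce from NCL and let the agent roam a common region between moves. The last step of Section 3 is the standard conversion from asynchronous to ordinary NCL [9].

## 2. Setup

### Constraint logic

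An *AND/OR graph* is a cubic graph with red edges of weight 1 and blue edges of weight 2. Each vertex has three blue edges (OR), or one blue and two red edges (AND). An orientation is *legal* if every vertex is *satisfied*, meaning that it has incoming weight at least 2. A move reverses one edge and must preserve legality. The only hardness result we use is the following.

**Fact** (Hearn and Demaine [5, Section 3]). *Given a simple planar AND/OR graph G, a legal orientation and a target edge e₀, it is PSPACE-complete to decide whether some sequence of moves reverses e₀.*

### Walls, gadgets and rooms

No block in a 2×2 square of blocks can be the first of the four to move, so none of them ever moves [3]. We call such blocks *walls*.

A *gadget* is given by a picture, with cells named as in chess. A dot is an empty cell, a digit is a numbered block, and `#` is a block. Labels mark the *ports*. At each port an empty corridor continues straight for at least three cells beyond the picture, and then turns at a *bend*. All other surrounding cells hold blocks. In each of our pictures, every `#` is then a wall. A block pushed onto a bend is stuck, so no block ever leaves its gadget. Gadgets may be rotated and reflected.

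A *maze* consists of gadgets whose ports are joined, without crossings, by empty corridors of width one. Corridors may branch and may have dead ends. The connected components of the corridor system are the *rooms*.

Any such plane diagram can be laid out on a board in polynomial time. Take an orthogonal grid drawing, magnify it so that all walls are at least two cells thick, and fill the unused cells and a border of width two with blocks.

A *walk* is a sequence of steps that pushes nothing.

### Plugs

The *lane* of a port is the straight run of cells from its bend inwards, up to and including the first cell of the picture with a non-wall cell at its side. A block *plugs* the port if it lies in the lane and has a wall on at least one side. Such a block can move only along the lane, and from the inner side it can only be pushed outwards. This gives the following rule, which we use throughout.

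> If a port is plugged and the agent is not between the plug and the bend, then the agent can neither leave by that port nor unplug it until it has entered by that port.

### Inspections

Consider a maze with a start cell in some room, and with one marked corridor cell, the *shutter*. We regard the shutter as separating two rooms, called *near* and *far*. An *inspection* is a play in two phases.

- **Phase 1** is ordinary play, in which the shutter is an empty cell. It must end with the agent in the near room. The shutter then becomes a wall.
- In **phase 2** the agent must visit every room. Besides making ordinary moves, it may *jump* to any room that it has already visited in phase 2.

An inspection is *quiet* if phase 2 has no pushes and no jumps.

**Proposition A.** *From an NCL instance one can build such a maze M in polynomial time, so that:*

- *if e₀ can be reversed, then M has a quiet inspection;*
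- *if M has an inspection, then e₀ can be reversed.*

**Proposition B.** *From such a maze M one can build a Push-1 instance M′ in polynomial time, so that:*

- *if M has a quiet inspection, then M′ is solvable;*
- *if M′ is solvable, then M has an inspection.*

Together these show that Push-1 is PSPACE-hard. A position has polynomial size, so Push-1 is in NPSPACE = PSPACE [8]. The theorem therefore follows from the two propositions.

## 3. Proof of Proposition A

### The edge gadget

```
       a b c d e
             Q
8      # # # . #
7    H . . . . #
6      # # # . . H
5      # # # . #
4      # # . . #
3      # # . 2 #
2    P 1 . . . . S
1      # . # # #
         B
```

The lanes of P, Q and S end at b2, d7 and d2 respectively. We call P and Q the *ends* of the gadget. An end is *closed* if it is plugged, and *open* otherwise. There are two intended states, named after the end that is open.

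| State | Block 1 | Block 2 | Groups of ports joined by walks |
|---|---|---|---|
| P | c2 | d8 | {P, B} and {H, H, S} |
| Q (pictured) | a2 | d3 | {Q, H, H, S, B} |

Starting from either state, say that the gadget *breaks* at the first moment when a block is on d2 or both ends are open.

**Lemma 1.** *After the gadget breaks, the agent cannot leave by S without first entering by S.*

*Proof.* Until a block reaches d2, the walls keep block 1 in row 2 and block 2 in column d. A block pushed onto d2 plugs S, with the agent on the inner side, and we are done.

Suppose instead that both ends become open. Then block 1 is on c2 and block 2 is on one of d3, …, d6. The agent has just opened an end, so it is on b2 or d7.

Block 1 can now move only onto d2, or by a push from d2. While block 1 is on c2, the agent cannot get below block 2, so block 2 can only move down. Hence the agent cannot reach d2 without first pushing a block onto it, which plugs S. ∎

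### The maze

We may assume that G is connected. Fix a plane drawing of G, and let u be the initial head of e₀.

Put an edge gadget on every edge, with P towards one endpoint and Q towards the other. The red edges form disjoint cycles. Place the gadgets consistently around each cycle, so that every AND vertex has one red P-end and one red Q-end. We can do this so that e₀ has its Q-end at u. Start each gadget in the state in which the end at the edge's head is open.

The rooms are as follows.

- At an OR vertex v, a room r(v) joins the three ends.
- At an AND vertex v, let f and g be the red edges with their P-end and Q-end at v, respectively. A room r(v) joins the blue end to P of f. A room m(v) joins B of f to Q of g. To make this planar, reflect the gadget of f if necessary so that B faces g. Each red edge plays the role of f only once, so these choices do not conflict.
- Each port S leads to a dead-end room, its *stub*.
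- Each face of G has one room, its *hall*. It joins all the H ports in that face, and all the B ports of blue edges in that face.

Put the shutter in the corridor leaving Q of e₀. The piece between Q and the shutter is the near room, and the far room is r(u) or m(u). The agent starts in a hall.

### From a solution to a quiet inspection

Suppose the states of the gadgets represent a legal orientation. The table gives the following walks.

1. The H–H passages connect all halls, and every stub is connected to them.
2. A blue edge pointing to v gives a walk from a hall to r(v), through H–Q or B–P. So do two red edges pointing to v, through H–Q of g, then m(v), then B–P of f.
3. The gadget of f connects m(v) to r(v) in state P, and to a hall in state Q.

Consider a move that turns an edge e ≠ e₀ towards v. Before the move, v is satisfied without e. So the agent can walk to the end of e at v from outside, using the gadget of e at most for its H–H passage. It performs the move as follows.

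- **From P to Q.** Enter by H, go to d2, and push block 1 to a2. Leave by H and walk around to Q. Push block 2 down to d3, and leave by H.
- **From Q to P.** Enter by H, go through c4, c3 and c2 to d2, and push block 2 up to d8. Leave by H and walk around to P. Push block 1 to c2, and walk back.

Follow a solution of the NCL instance, stopping just before e₀ is first reversed. The gadget of e₀ is in state Q, so the agent can walk into the near room. End phase 1 there. Since u is now satisfied without e₀, the walks 1–3 reach every other room without using the shutter. This is a quiet inspection.

### From an inspection to a solution

Take any inspection. No gadget breaks in phase 1, since by Lemma 1 its stub could not then be visited in phase 2. So throughout phase 1, *each edge has at most one open end*.

Count the closing of the shutter as a last step of phase 1, which closes the end of e₀ at u. We claim that throughout phase 1, *the open ends at each vertex have total weight at least 2*.

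Suppose this first fails at a vertex v. An end at v has just been closed, so the agent is on c2 or d6 of that gadget, or in the near room. In particular, it is not in r(v) or m(v), or in a lane leading into them. There are two cases.

- All ends leading into r(v) are closed. Then the agent never enters r(v) again.
- Otherwise v is an AND vertex, the end of f is open, and the other two ends are closed. The only way into r(v) or m(v) is through b2 in the gadget of f, whose block 1 is on c2. To reach b2 the agent must push that block left. This closes P and puts us in the first case.

Jumps do not help, because they lead only to rooms already visited in phase 2. So r(v) is not visited in phase 2, a contradiction.

At each moment of phase 1, orient every edge towards its open end or, if it has none, towards the end that was open most recently. This orientation starts as the given one and changes one edge at a time. By the claim it is always legal. At the end of phase 1, either e₀ has already been reversed, or u is satisfied without e₀ and it can be reversed now. ∎

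## 4. Proof of Proposition B

### Three gadgets

Each of these gadgets starts in the state pictured.

**The trapdoor.**

```
       a b c d e f
4      # . . . # #
3   in . . 1 . # #
2      # # . 2 . . out
1      # # . 3 . #
```

**Lemma 2.** *The agent can pass from `in` to `out`. If it leaves by `out` without ever having entered by `out`, then the first time it does so, `in` is plugged.*

*Proof.* To pass, walk along row 4 to d3 and push block 1 to b3. Go down to c1, push block 3 to e1, push block 2 up to d3, and leave.

Now consider any first passage. Until block 2 moves, block 3 can only be pushed from c1 onto e1, where it is stuck. So the agent must move block 2 to reach e2. If the first move of block 2 is to the right, it plugs `out`. Hence that move is vertical, and just before it neither d1 nor d3 holds a block. So the agent has already been on c1, which it can only have reached through c3 and c2.

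Consider the first push of block 1. It cannot be upwards, since c2 is not yet accessible. If it is downwards, block 1 stays in column c and keeps the agent from c1. If it is to the right, block 1 is wedged on d3 until block 2 moves. So it is to the left, which plugs `in` with the agent inside. ∎

**The seal.**

```
       a b c d
           L
5      # # . #
4   in . 1 . #
3      # 2 . #
2      # . . . out
1      # . # #
         R
```

**Lemma 3.** *In the initial state there is a walk from L to R, and the agent can pass from `in` to `out`.*

*While the agent enters only by L, R and `out`, the port `in` stays plugged. Suppose that it then enters only by `in` until it leaves by another port. Then that port is `out`, and L and R are both plugged at that moment.*

*Proof.* The walk is c5, c4, c3, c2, b2, b1. To pass from `in` to `out`, push block 1 to c4 and block 2 to b2.

The lane of `in` ends at b4. Before `in` is used, a block in this lane can only be pushed left, so block 1 keeps plugging it. Block 2 either stays in column b below b4, or joins block 1 in the lane. In the latter case an agent coming from `in` cannot get past the two blocks.

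In the former case the agent must push block 1 to c4, which plugs L. It can continue only through b3. Block 2 is then on b2 or lower, where it plugs R. ∎

**The gate.**

```
       a b c d e f
         t     k
8      # . # # . #
7      # . 1 . 2 #
6      # 3 4 5 . #
5      # . 6 . # #
4      # # . # # #
3      # # . # # #
2      # # . . . . out
1      # # . # # #
```

**Lemma 4.** *The agent can enter by k, "prime" the gate, and leave by k. Entering a primed gate by t, it can create a walk between t and `out`.*

*Until the agent has entered by both t and k, the gate is impassable: the agent can leave only by the port through which it came in.*

*Proof.* To prime the gate, push blocks 2 and 5 down one cell each. From t, push block 3 down, block 4 right, and block 6 down to c1.

Suppose k has not been used. From t, the only possible pushes are block 3 to b5, and block 1 to d7, where block 2 stops it. So the agent gets no farther than b6 and c7.

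Suppose t has not been used. From k, the only possible pushes are block 2 to e6, block 5 to d5, and block 1 to b7. So the agent gets no farther than d6 and c7.

In both cases block 4 is held horizontally by block 3 or 5, and vertically by block 6. An agent coming from `out` is stopped by block 6, which has block 4 behind it. ∎

### The construction

View M as a plane graph. Its vertices are the gadgets, junctions, dead ends and the shutter, and its edges are the corridors. Draw a spanning tree of the dual graph. Add a twig ending just across each corridor that the tree does not cross, and one more twig ending beside the shutter.

Going once around this tree, starting beside the shutter, gives a simple curve that crosses every corridor twice. Number its crossings 1, …, n in order. At crossing i, build the following *station* into the corridor.

```
                        U(i-1)
                           |
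                +----------+----------+
                k                     k
    +-----out[gate]t-----V(i)------t[gate]out-----+
    |                      ^                      |
    |                 [trapdoor]                  |
    |                      ^ out                  |
----+---+--------------L[seal]R-------------------+----
        |                  | in
        +->[trapdoor]--->U(i)
                           |
                     to station i+1
```

The original corridor runs through L and R of the seal. The arrows show the direction of the trapdoors, from `in` to `out`. The *chambers* U(i) and V(i) are new systems of corridors.

- A trapdoor leads from the original corridor into U(i). This chamber is joined to the seal's `in`. It also follows the curve to the k ports of the two gates of station i+1, if i < n.
- A trapdoor leads from the seal's `out` into V(i). This chamber is joined to the t ports of the two gates. Their `out` ports rejoin the original corridor on opposite sides of the seal.

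The two ends of the chain are special.

- Station 0 replaces the shutter, with L towards the near room. It consists only of a seal, the chamber U(0), and the trapdoor into U(0). The seal's `out` is joined directly to the near room.
- At station n, the `out` port of one gate leads to the goal instead of rejoining the corridor.

The result is a planar maze M′ of polynomial size, with the same start as M.

### From a quiet inspection to a solution

The agent plays phase 1 as in M, walking through the seals between L and R. It then enters U(0), primes the gates of station 1, and passes through the seal back to the near room. Because the inspection is quiet, all rooms of M are now connected by walks that avoid the shutter.

For i = 1, …, n, the agent walks to station i and enters U(i). If i < n, it primes the gates of station i+1. It then passes through the seal into V(i) and opens both gates.

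For i < n, the two halves of the corridor are now joined again by a walk through V(i), so all rooms remain connected. For i = n, the agent reaches the goal.

### From a solution to an inspection

Fix a play that ends on first reaching the goal. By Lemmas 3 and 4, the agent cannot leave a seal by `in`, or a gate by t or k, before it has entered by that same port. So it first enters each chamber through the chamber's trapdoor. By Lemma 2, that trapdoor is then plugged behind it.

**Claim.** *For i ≥ 1, neither V(i) nor U(i) is visited before U(i−1).*

*Proof.* While U(i−1) is unvisited, the gates of station i are impassable. An agent entering V(i) would therefore be trapped forever. This proves the claim for every V(i).

Now suppose the agent first enters U(i) while U(i−1) is unvisited. If i < n, then V(i+1) is also unvisited, by what we just proved. So the gates of station i+1 are impassable too. The only way on is the seal. By Lemma 3 it leads only towards V(i), whose gates are impassable. Again the agent is trapped forever. ∎

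Regard each station, apart from its gates, as part of the room of M in which it was built. Station 0 belongs to the near room. Let phase 2 begin when the agent first enters U(0). By the claim, no chamber is visited earlier.

The goal lies behind a gate of station n, so the agent visits V(n) and U(n−1). By the claim, it also visits U(n−2), …, U(0). Every room contains a station, so every room is visited in phase 2.

Discard the final passage to the goal. The remaining play consists of moves inside the gadgets of M, movement within rooms, passages through the shutter in phase 1, and two further kinds of passage. Both are legal jumps.

- **Passing through a gate of station i.** This happens only after U(i−1) and V(i) have been visited. Every port of the gate leads into the room of one of these two chambers, and that room has already been visited in phase 2.
- **Passing through the position of the shutter in phase 2.** When the agent first enters U(0), the trapdoor is plugged behind it and the gates of station 1 are impassable. So it must go on through the seal, which leaves R plugged. It therefore cannot pass between the near and far rooms, in either direction, until it has visited both in phase 2.

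Thus the play yields an inspection of M. This proves Proposition B and completes the proof of the theorem. ∎
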